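# A short construction of the Feller evolution family for form-bounded drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinzebulatov proved that $\partial_t-\Delta+b(t,x)\cdot\nabla$ on $\mathbb R^d$, $d\ge3$, has a Feller evolution family when $b$ is form-bounded with bound $\beta<d^{-2}$. We derive this theorem from a single $L^2$ energy estimate, for the variance of the solution with respect to the backward heat kernel. The proof needs no $L^q$ gradient bound, Sobolev embedding or iteration. It works in the larger range $\beta<2/(d+2)$.

## 1. Introduction

A vector field $b\in L^2_{\rm loc}([0,\infty)\times\mathbb R^d,\mathbb R^d)$ is *form-bounded*, written $b\in\mathbf F_{\beta,\mathcal P}$, if there is $0\le g\in L^1_{\rm loc}([0,\infty))$ such that

$$
\int_0^\infty\|b(t)\varphi(t)\|_2^2\,dt\le\beta\int_0^\infty\|\nabla\varphi(t)\|_2^2\,dt+\int_0^\infty g(t)\|\varphi(t)\|_2^2\,dt \tag{1}
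$$

for all $\varphi\in C_c^\infty([0,\infty)\times\mathbb R^d)$. We consider the equation

$$
\partial_tu-\Delta u+b\cdot\nabla u=0. \tag{2}
$$

A *weak solution* on $(s,\infty)\times\mathbb R^d$ is a function $u\in L^\infty_{\rm loc}((s,\infty),L^2_{\rm loc})$ such that $\nabla u$ and $b\cdot\nabla u$ are locally integrable and (2) holds in the sense of distributions.

Let $C_\infty$ be the space of continuous functions on $\mathbb R^d$ vanishing at infinity, with the supremum norm. Let $C_b^\infty$ denote the bounded smooth functions all of whose derivatives are bounded.

**Theorem.** *Let $d\ge1$ and $b\in\mathbf F_{\beta,\mathcal P}$ with $0\le\beta<2/(d+2)$. There are bounded linear operators $U(t,s)$, $0\le s\le t<\infty$, on $C_\infty$ such that:*

- **(E1)** *$U(s,s)=\mathrm{Id}$, and $U(t,s)=U(t,r)U(r,s)$ for $s\le r\le t$;*
- **(E2)** *$(t,s)\mapsto U(t,s)$ is strongly continuous;*
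- **(E3)** *each $U(t,s)$ is a positivity-preserving contraction;*
- **(E4)** *for all $f\in C_\infty$ and $s\ge0$, the function $u=U(\cdot,s)f$ is a weak solution of (2), and $\nabla u\in L^2_{\rm loc}([s,\infty)\times\mathbb R^d)$.*

Since $d^{-2}<2/(d+2)$ for $d\ge3$, this contains the main theorem of Kinzebulatov [1].

### Previous results

The proof in [1] extends the method of Kovalenko and Semenov [2] for time-independent drifts. It shows that the solutions $u_n$ of regularized equations converge uniformly, in four stages:

1. a bound for $\nabla u_n$ in $L^\infty_tL^q_x\cap L^q_tL_x^{qd/(d-2)}$ with $q>d$, obtained from the test function $-\nabla\cdot(|\nabla u_n|^{q-2}\nabla u_n)$;
2. a family of $L^p$ inequalities for $u_n-u_k$;
3. a Moser-type iteration of these inequalities, with $p\to\infty$;
4. a separate weighted argument for convergence in $L^2$.

Kinzebulatov and Semenov [3] kept this scheme, sharpened the gradient bound and simplified the iteration. To my knowledge, theirs is the simplest earlier proof of the full theorem and has the largest range of $\beta$ for time-dependent drifts. Gradient bounds and Moser iteration are also the method used in the recent work [4]. The thresholds for $\beta$ compare as follows.

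| | $d=3$ | $d=4$ | $d\ge5$ |
|---|---|---|---|
| [1] | $1/9$ | $1/16$ | $d^{-2}$ |
| [3] | $\approx0.371$ | $\approx0.134$ | less than $\big(\frac{d-1}{d(d-2)}\big)^2$ |
| this paper | $2/5$ | $1/3$ | $2/(d+2)$ |

Two other constructions are known. A Duhamel series in $L^p$, $p>d+1$, handles drifts in a parabolic Morrey class [5], but requires a stronger smallness condition than [3]. For time-independent drifts, De Giorgi's method and Trotter's theorem give the whole range $\beta<4$ [6]. We do not recover these two results.

### What is new

We replace all four stages by one elementary estimate, Lemma 2. Applying it once to $u_k$ and once to $u_n-u_k$ gives uniform convergence. The same lemma gives (E4). As a by-product, the admissible form-bound improves from order $d^{-2}$ to order $d^{-1}$.

The idea is to weight the energy by the backward heat kernel with pole at $(t,x)$. By Duhamel's formula, such an energy controls the value of the solution at $(t,x)$. At time $r$, the weight introduces a term with the non-integrable coefficient $\beta d/(4(t-r))$. After we subtract the Gaussian mean of the solution, the Gaussian Poincaré inequality absorbs this term.

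The tools are classical. Nash [7] used the Gaussian Poincaré inequality in parabolic regularity theory. Backward heat kernel weights appear in the monotonicity formulas of Struwe [8] and Poon [9]. As in [1], we construct $U$ by smoothing the drift. The only PDE result we quote is the solvability of the Cauchy problem for a smooth compactly supported drift.

## 2. Preliminaries

### Smoothing the drift

We use fields $b_n\in C_c^\infty([0,\infty)\times\mathbb R^d,\mathbb R^d)$ such that $b_n\to b$ in $L^2_{\rm loc}([0,\infty)\times\mathbb R^d)$ and, for almost every $t$,

$$
\|b_n(t)\varphi\|_2^2\le\beta\|\nabla\varphi\|_2^2+g_n(t)\|\varphi\|_2^2,\qquad\varphi\in H^1(\mathbb R^d). \tag{3}
$$

Here $g_n\ge0$ and $\sup_n\int_0^Tg_n<\infty$ for every $T$.

To construct them, take $\chi_n\in C_c^\infty(0,1/n)$ and $0\le\zeta_n\in C_c^\infty(B(0,1/n))$ with $\int\chi_n^2=\int\zeta_n=1$. Put

$$
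b_n(t,y)=\iint\chi_n(r-t)^2\zeta_n(z)\,(\mathbf 1_{[0,n]\times B(0,n)}b)(r,y+z)\,dr\,dz,\qquad g_n(t)=\int\chi_n(r-t)^2g(r)\,dr.
$$

For $\varphi\in C_c^\infty(\mathbb R^d)$, inequality (3) follows from Jensen's inequality and from (1) applied to $(r,y)\mapsto\chi_n(r-t)\varphi(y-z)$. It extends to $H^1$ by density. Also $\int_0^Tg_n\le\int_0^{T+1}g$.

By classical theory [10], the Cauchy problem for $\partial_t-\Delta+b_n\cdot\nabla$ defines a family $U_n(t,s)$ satisfying (E1)–(E3). For $f\in C_c^\infty(\mathbb R^d)$, the solution $U_n(\cdot,s)f$ belongs to $C_b^\infty([s,T]\times\mathbb R^d)$ for every $T>s$.

### Two Gaussian inequalities

Let $\Gamma_\sigma(y)=(4\pi\sigma)^{-d/2}e^{-|y|^2/(4\sigma)}$ and $P_\sigma v=\Gamma_\sigma*v$.

**Lemma 1.** *For almost every $r$, all $\sigma>0$ and all $v\in C_b^\infty(\mathbb R^d)$, we have pointwise on $\mathbb R^d$*

$$
P_\sigma(v^2)-(P_\sigma v)^2\le2\sigma P_\sigma(|\nabla v|^2), \tag{4}
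$$

$$
P_\sigma(|b_n(r)|^2v^2)\le\beta P_\sigma(|\nabla v|^2)+\Big(\frac{\beta d}{4\sigma}+g_n(r)\Big)P_\sigma(v^2). \tag{5}
$$

*Proof.* Inequality (4) is the Gaussian Poincaré inequality. Its standard proof [11] is to integrate

$$
\frac{d}{d\lambda}P_\lambda\big((P_{\sigma-\lambda}v)^2\big)=2P_\lambda\big(|P_{\sigma-\lambda}\nabla v|^2\big)\le2P_\sigma(|\nabla v|^2)
$$

over $0<\lambda<\sigma$.

For (5) at the point $x$, put $\Gamma(y)=\Gamma_\sigma(y-x)$ and apply (3) to $\varphi=v\sqrt\Gamma$. (The case $v=1$ of this test function appears in [3, §3].) Integration by parts gives

$$
\|\nabla\varphi\|_2^2=\int|\nabla v|^2\Gamma+\int v^2\Big(\frac{|\nabla\Gamma|^2}{4\Gamma}-\frac{\Delta\Gamma}{2}\Big).
$$

The last bracket equals $\big(\frac d{4\sigma}-\frac{|y-x|^2}{16\sigma^2}\big)\Gamma$, which is at most $\frac d{4\sigma}\Gamma$. ∎

## 3. The variance estimate

Fix $T>0$ and set

$$
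\theta=1-\frac{\beta(d+2)}2\in(0,1],\qquad G=\sup_n\int_0^Tg_n .
$$

Let $0\le s<t\le T$ and $x\in\mathbb R^d$. For a function $h(r,y)$ and $s\le r<t$, write

$$
\tau=t-r,\qquad\langle h\rangle_r=\big(P_\tau h(r,\cdot)\big)(x),\qquad I_a(h)=\int_s^t\tau^a\langle h\rangle_r\,dr .
$$

Constants $C$ never depend on $s,t,x$ or on the indices $n,k$.

For $h\in C_b^\infty([s,t]\times\mathbb R^d)$, the heat equation for $\Gamma$ gives

$$
\frac d{dr}\langle h\rangle_r=\langle(\partial_r-\Delta)h\rangle_r,\qquad\lim_{r\uparrow t}\langle h\rangle_r=h(t,x). \tag{6}
$$

Taking $v=1$ in (5) gives

$$
I_a(|b_n|^2)\le\Big(\frac{\beta d}{4a}+G\Big)T^a\qquad\text{for every }a>0. \tag{7}
$$

Thus the drift is controlled at the cost of an arbitrarily small power of $\tau$. The next lemma shows that the gradient of a solution gains such a power.

**Lemma 2.** *Let $0\le a<\theta/2$, and let $w\in C_b^\infty([s,t]\times\mathbb R^d)$ solve*

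$$
(\partial_r-\Delta+b_n\cdot\nabla)w=F.
$$

*Put $V(r)=\langle w^2\rangle_r-\langle w\rangle_r^2$. Then*

$$
I_{-a}(|\nabla w|^2)\le\frac{e^G}{\theta-2a}\Big((t-s)^{-a}V(s)+4\|w\|_\infty I_{-a}(|F|)\Big).
$$

*Proof.* Put $v=w-\langle w\rangle_r$ and $E(r)=\langle|\nabla w|^2\rangle_r$. Then $|v|\le2\|w\|_\infty$, and $V=\langle v^2\rangle_r\le2\tau E$ by (4). Applying (6) to $w^2$ and to $w$, and then using (5), we get

$$
\begin{aligned}
V'&=-2E-2\langle v\,b_n\cdot\nabla w\rangle_r+2\langle vF\rangle_r\\
&\le-E+\langle|b_n|^2v^2\rangle_r+4\|w\|_\infty\langle|F|\rangle_r\\
&\le-(1-\beta)E+\Big(\frac{\beta d}{4\tau}+g_n\Big)V+4\|w\|_\infty\langle|F|\rangle_r\\
&\le-\theta E+g_nV+4\|w\|_\infty\langle|F|\rangle_r .
\end{aligned}
$$

Let $\mu(r)=\tau^{-a}\exp(-\int_s^rg_n)$, so that $\mu'=(a/\tau-g_n)\mu$. Using $V\le2\tau E$ once more,

$$
(\mu V)'+(\theta-2a)\mu E\le4\|w\|_\infty\,\mu\,\langle|F|\rangle_r .
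$$

Integrate from $s$ to $t'<t$, discard the term $\mu(t')V(t')\ge0$, and let $t'\uparrow t$. The claim follows because $e^{-G}\tau^{-a}\le\mu\le\tau^{-a}$. ∎

## 4. Proof of the theorem

Fix $f\in C_c^\infty(\mathbb R^d)$ and $a=\theta/8$, so that $3a<\theta/2$. In Steps 1 and 2, constants may depend on $f$. Put

$$
u_n=U_n(\cdot,s)f,\qquad w=u_n-u_k,\qquad F=(b_k-b_n)\cdot\nabla u_k .
$$

Then

$$
(\partial_r-\Delta+b_n\cdot\nabla)w=F,\qquad w(s)=0,\qquad\|w\|_\infty\le2\|f\|_\infty .
$$

Let $\delta_{nk}=I_{-a}(|F|)$, which is a function of $(s,t,x)$.

**Step 1: $\delta_{nk}$ controls $w(t,x)$.** Lemma 2 gives $I_{-a}(|\nabla w|^2)\le C\delta_{nk}$. Integrating (6) gives Duhamel's formula $w(t,x)=I_0(F-b_n\cdot\nabla w)$. By Cauchy–Schwarz and (7),

$$
|w(t,x)|\le T^a\delta_{nk}+I_a(|b_n|^2)^{1/2}I_{-a}(|\nabla w|^2)^{1/2}\le C\big(\delta_{nk}+\delta_{nk}^{1/2}\big). \tag{8}
$$

**Step 2: $\delta_{nk}\to0$ as $n,k\to\infty$, uniformly in $(s,t,x)$.** Apply Lemma 2 to $u_k$, with drift $b_k$, exponent $3a$ and zero right-hand side. By (4), the initial variance is at most $2(t-s)P_{t-s}(|\nabla f|^2)(x)$. Since $3a<1$, Cauchy–Schwarz gives

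$$
\delta_{nk}^2\le I_a(|b_n-b_k|^2)\,I_{-3a}(|\nabla u_k|^2)\le C\,I_a(|b_n-b_k|^2)\,P_{t-s}(|\nabla f|^2)(x). \tag{9}
$$

Both factors on the right are uniformly bounded, the first by (7). Since $f$ has compact support, the second tends to $0$ as $|x|\to\infty$, uniformly for $0<t-s\le T$. It therefore suffices to show that the first factor tends to $0$ uniformly in $s,t$ and $|x|\le R$, for each $R$.

Let $\varepsilon>0$. The ratio

$$
\frac{\tau^a\Gamma_\tau(z)}{\tau^{a/2}\Gamma_{2\tau}(z)}=2^{d/2}\tau^{a/2}e^{-|z|^2/(8\tau)}
$$

is at most $\varepsilon$ for $(\tau,z)$ outside a compact subset $K$ of $(0,T]\times\mathbb R^d$. On $K$ we have $\tau^a\Gamma_\tau(z)\le M$ and $|z|\le M$ for some $M=M(\varepsilon)$. Hence, for $|x|\le R$,

$$
I_a(|b_n-b_k|^2)\le\varepsilon\int_s^t\tau^{a/2}P_{2\tau}\big(|b_n(r)-b_k(r)|^2\big)(x)\,dr+M\|b_n-b_k\|^2_{L^2([0,T]\times B(0,R+M))}.
$$

The first term is at most $C\varepsilon$, by (5) with $v=1$ and $\sigma=2\tau$. The second tends to $0$ as $n,k\to\infty$. This proves Step 2.

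**Step 3: (E1)–(E3).** By Steps 1 and 2, the sequence $U_n(t,s)f$ is Cauchy in $C_\infty$, uniformly for $0\le s\le t\le T$. The operators $U_n(t,s)$ are contractions and $C_c^\infty$ is dense in $C_\infty$. Therefore

$$
U(t,s)f:=\lim_{n\to\infty}U_n(t,s)f
$$

exists for every $f\in C_\infty$, uniformly for $0\le s\le t\le T$, and $T$ is arbitrary. Properties (E1)–(E3) pass from $U_n$ to this limit.

**Step 4: (E4).** Let $f\in C_\infty$, and choose $f_n\in C_c^\infty$ with $f_n\to f$ uniformly. The functions $\tilde u_n=U_n(\cdot,s)f_n$ converge to $u=U(\cdot,s)f$ uniformly on each strip $[s,T]\times\mathbb R^d$. Lemma 2, with exponent $0$, $F=0$ and $(t,x)=(T,0)$, gives

$$
\int_s^T\!\!\int|\nabla\tilde u_n(r,y)|^2\,\Gamma_{T-r}(y)\,dy\,dr\le C\|f_n\|_\infty^2 .
$$

The weight has a positive lower bound on $[s,T-1]\times B(0,R)$, and $T>s+1$ and $R$ are arbitrary. So $\nabla\tilde u_n$ is bounded in $L^2_{\rm loc}([s,\infty)\times\mathbb R^d)$. It follows that $\nabla u$ belongs to this space and that $\nabla\tilde u_n\to\nabla u$ weakly there.

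Since $b_n\to b$ strongly in $L^2_{\rm loc}$, we have $b\cdot\nabla u\in L^1_{\rm loc}$ and $b_n\cdot\nabla\tilde u_n\to b\cdot\nabla u$ in distributions. Passing to the limit in the equation for $\tilde u_n$ gives (2). The initial value $f$ is attained uniformly, by (E2). The theorem is proved. ∎

## 5. Complement: uniqueness

Uniqueness is not among (E1)–(E4), and [1] quotes it as known. For completeness we include the standard energy argument. Applied to the difference of two solutions, it shows that the family in the theorem is unique. In particular, $U$ does not depend on the choice of $b_n$.

**Proposition.** *Let $b\in\mathbf F_{\beta,\mathcal P}$ with $\beta<1$. Let $w$ be bounded and continuous on $[s,T]\times\mathbb R^d$, with $\nabla w\in L^2_{\rm loc}([s,T]\times\mathbb R^d)$ and $w(s)=0$. If $w$ solves (2) in distributions, then $w=0$.*

*Proof.* For $\varepsilon>0$ put $\rho(y)=(e^{-|y|}-\varepsilon)_+$, $A=\rho\nabla w$ and $B=w\nabla\rho$. Testing (2) with $2\rho^2w$ gives

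$$
\|\rho w(t)\|_2^2=-2\int_s^t\!\!\int\big(|A|^2+2A\cdot B+\rho w\,b\cdot A\big).
$$

To justify this, mollify the equation in space and test with $2\rho^2$ times the mollification of $w$. On $[s,T]\times\operatorname{supp}\rho$, the mollifications of $w$, $\nabla w$ and $b\cdot\nabla w$ converge uniformly, in $L^2$ and in $L^1$, respectively.

By mollification and dominated convergence, (1) holds for the bounded, compactly supported function $\varphi=\mathbf 1_{(s,t)}\rho w\in L^2_tH^1_y$. Using $2|\rho w\,b\cdot A|\le|A|^2+|b|^2\rho^2w^2$, then (1), then $\beta<1$, we obtain

$$
\|\rho w(t)\|_2^2\le\int_s^t\!\!\int\big(-|A|^2-4A\cdot B+\beta|A+B|^2+g\rho^2w^2\big)\le\int_s^t\!\!\int\big(C_\beta|B|^2+g\rho^2w^2\big).
$$

Both $\rho$ and $|\nabla\rho|$ are at most $e^{-|y|}$. Letting $\varepsilon\downarrow0$, the bounded function $N(t)=\int e^{-2|y|}w(t,y)^2\,dy$ satisfies $N(t)\le\int_s^t(C_\beta+g)N\,dr$. Gronwall's lemma gives $N=0$. ∎

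## References

[1] D. Kinzebulatov, *Feller evolution families and parabolic equations with form-bounded vector fields*, Osaka J. Math. 54 (2017); arXiv:1407.4861.

[2] V. F. Kovalenko and Yu. A. Semenov, *$C_0$-semigroups in $L^p(\mathbb R^d)$ and $\hat C(\mathbb R^d)$ spaces generated by the differential expression $\Delta+b\cdot\nabla$*, Theory Probab. Appl. 35 (1990), 443–453.

[3] D. Kinzebulatov and Yu. A. Semenov, *Remarks on parabolic Kolmogorov operator*, Teor. Veroyatnost. i Primenen. 70 (2025), 343–364; arXiv:2303.03993.

[4] S. E. Boutiah and D. Kinzebulatov, *Strong solutions of SDEs with critical discontinuities in diffusion coefficients*, arXiv:2608.28528.

[5] D. Kinzebulatov, *Parabolic equations and SDEs with time-inhomogeneous Morrey drift*, NoDEA Nonlinear Differential Equations Appl. 32 (2025), Paper No. 117; arXiv:2301.13805.

[6] D. Kinzebulatov and Yu. A. Semenov, *Feller generators with singular drifts in the critical range*, arXiv:2405.12332.

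[7] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.

[8] M. Struwe, *On the evolution of harmonic maps in higher dimensions*, J. Differential Geom. 28 (1988), 485–502.

[9] C.-C. Poon, *Unique continuation for parabolic equations*, Comm. Partial Differential Equations 21 (1996), 521–539.

[10] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968, Chapters I and IV.

[11] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014, Chapter 4.
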